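# Topological volume from a decomposition into octahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel, Ray, Spreer, Thompson and Tillmann proved that a 3–manifold obtained by surgery on a nontrivial $n$–component link of crossing number $c$ has topological volume at most $(9c+15n-20)v_{oct}+4v_{tet}$. We give an elementary proof by cutting a link complement into regular ideal octahedra. This lowers the bound to $(2c+4n-4)v_{oct}$. We also give a short proof of their theorem on volume minimisers in lens spaces and complete its list of candidate slopes.

## 1. Introduction

The *topological volume* $\operatorname{volt}(M)$ of a closed, orientable 3–manifold $M$ is the least volume of a hyperbolic link complement in $M$, where the empty link is allowed. A link attaining this volume is a *volume minimiser*. The invariant was introduced in [BBBMP] and first studied systematically by Kegel, Ray, Spreer, Thompson and Tillmann [KRSTT].

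Their general upper bound [KRSTT, Theorem 1.1] is obtained by turning a surgery diagram, in five stages, into an augmented alternating diagram. The resulting link is hyperbolic by a theorem of Adams [Ad86], which rests on Thurston's hyperbolisation theorem. A second theorem of Adams [Ad13] then estimates its volume.

Here we add one circle for each region of the diagram and write down the hyperbolic structure directly. The only geometric input is that a regular ideal octahedron has right dihedral angles.

**Related work.** The block of two octahedra that we place at each crossing is not new. Costantino and Thurston [CT08, Proposition 3.33] associate it with each vertex of a Turaev shadow. Ishikawa and Koda [IK17] use shadows to relate crossing numbers of surgery links to stable maps and volume.

The closest statement is due to Kumar [Ku21]. Using shadows and Stein factorisations, he shows that the closure of a braid word of length $k$ containing every generator is a sublink of a hyperbolic link of volume $2kv_{oct}$. Earlier sublink theorems are due to Baker [Ba02] and van der Veen [vdV09]. Lifts of filling curves to Seifert fibred spaces are studied in [CR18].

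A bound like ours could therefore also be assembled from shadow theory. The argument below replaces that theory by a cut along one explicit surface and some annuli. It applies to any connected diagram, as is needed for a bound in terms of crossing number.

**Contributions.** Write $v_{oct}$ and $v_{tet}$ for the volumes of the regular ideal octahedron and tetrahedron. Our main purpose is to prove the following, which contains [KRSTT, Theorem 1.1].

**Theorem 1.1.** *If $M$ results from Dehn surgery on a nontrivial link $L\subset S^3$ with $n$ components and crossing number $c$, then*
$$\operatorname{volt}(M)\le(2c+4n-4)\,v_{oct}<(9c+15n-20)\,v_{oct}+4v_{tet}.$$

Section 4 is independent of this and treats the lens space theorem [KRSTT, Theorem 1.3]. Let $W$ and $P$ be the complements of the Whitehead link and the $(-2,3,8)$ pretzel link. We write $W(x)$ and $P(x)$ for the result of filling an unknotted component along the slope $x$, leaving the other cusp unfilled.

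**Theorem 1.2.** *For all sufficiently large $p$ and all $q$ coprime to $p$, every volume minimiser in $L(p,q)$ has one of the following complements, where $r,m\in\mathbb Z$.*

*(a) $W(p/r)$ or $P(p/r)$, with $|r|<p$ and $r\equiv\pm q^{\pm1}\pmod p$.*

*(b) $W(-3+\frac1m)$ with $|9m-3|=p$; $W(-4+\frac1m)$ with $|8m-2|=p$; or one of $W(-6+\frac1m)$ and $P(m+4)$ with $|6m-1|=p$.*

*This list has at most twenty entries and can be computed by the Euclidean algorithm.*

The reduction to $W$ and $P$ streamlines the compactness argument of [KRSTT] and involves no new idea. The slopes in (b) are absent from the proof given there, and Example 4.2 shows that (a) alone is insufficient. We do not revisit the homological lower bounds or the census of [KRSTT].

## 2. Links made of octahedra

Throughout, manifolds are connected and orientable, and hyperbolic structures are complete and of finite volume.

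### 2.1 Four octahedra around an edge

An *ideal octahedron* is a solid octahedron with its vertices removed. The following observation is standard, and underlies Thurston's treatment of the Whitehead link and the Borromean rings [Th, Chapter 3].

**Lemma 2.1.** *Suppose a 3–manifold $X$ is obtained by pairing the faces of $m$ ideal octahedra, and exactly four dihedral corners meet along each edge of $X$. Then $X$ is hyperbolic of volume $m\,v_{oct}$.*

*Proof.* Make each octahedron a regular ideal hyperbolic one, and realise the face pairings by isometries. At the six vertices of each octahedron, place horoballs symmetrically so that they are tangent along the edges. They meet each face in its unique triple of pairwise tangent horodiscs, so every pairing matches them up.

It follows that there is no translation along an edge when we go around it. The angle sum at each edge is $4\cdot\frac\pi2=2\pi$, so the metric is nonsingular. The horospherical squares fit together into a closed cross-section of each end, so the metric is complete. ∎

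### 2.2 The construction

Let $\Sigma$ be a closed oriented surface obtained by pairing the sides of $k\ge1$ squares, and let $V$ be its set of vertices. A *midline* of a square joins the midpoints of two opposite sides. The midlines form a link projection $\Gamma\subset\Sigma$ with one crossing in each square.

Choose an overstrand at each crossing, and put $S^1=\mathbb R/2\mathbb Z$. Realise this diagram by a link
$$L\subset\Sigma\times[0,1]\subset\Sigma\times S^1$$
whose height is $1$ at each overcrossing and $0$ at each undercrossing.

**Proposition 2.2.** *The manifold $X=\big((\Sigma\setminus V)\times S^1\big)\setminus L$ is hyperbolic of volume $2k\,v_{oct}$.*

*Proof.* The two heights at a crossing agree modulo $1$, so height defines a continuous map $\Gamma\to\mathbb R/\mathbb Z$. Pushing away from the corners of the squares retracts $\Sigma\setminus V$ onto $\Gamma$. Hence this map extends to $\varphi\colon\Sigma\setminus V\to\mathbb R/\mathbb Z$. The surface
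$$F=\{(x,t)\in(\Sigma\setminus V)\times S^1 \mid t\equiv\varphi(x)\bmod 1\}$$
contains $L$ and meets each circle fibre in two antipodal points. Cut $X$ along $F$ and along the annuli $e\times S^1$, where $e$ runs over the open sides of the squares.

To identify the pieces, let $S$ be one of the squares with its corners removed. On $S$ the map $\varphi$ has a real-valued lift $\tilde\varphi$. The change of coordinates $(x,t)\mapsto(x,t-\tilde\varphi(x))$ flattens $F$ to $S\times\{0,1\}$. The two strands of $L$ lie in different sheets, because they do so at the crossing.

Thus there are two pieces over $S$. Each is a cube with six disjoint arcs removed from its boundary:

- the four vertical edges $A,B,C,D$, in cyclic order;
- the midline $T$ of the top face that runs from the side $AB$ to the side $CD$;
- the perpendicular midline $U$ of the bottom face.

Shrink each of these arcs to a deleted point. The four side faces become the ideal triangles $ABT$, $CDT$, $BCU$ and $DAU$. The halves of the top become $BCT$ and $DAT$, and the halves of the bottom become $ABU$ and $CDU$. The piece is therefore an ideal octahedron with equator $ABCD$ and poles $T,U$.

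We have cut $X$ into $2k$ ideal octahedra. Every edge lies where $F$ crosses one of the annuli, so four dihedral corners meet along it. Lemma 2.1 applies. ∎

## 3. Upper bounds on topological volume

### 3.1 Surgery diagrams

**Corollary 3.1.** *A link $L\subset S^3$ having a connected diagram with $k\geq1$ crossings is a sublink of a hyperbolic link in $S^3$ of volume $2k\,v_{oct}$.*

*Proof.* Draw the diagram on $\Sigma=S^2$. It is connected, so its regions are discs. The dual cell decomposition has one vertex in each region and one square around each crossing, and the projection is the union of the midlines. This is the setting of Proposition 2.2.

Fix $v_0\in V$, and identify the open solid torus $(S^2\setminus\{v_0\})\times S^1$ with the complement of an unknot in $S^3$, preserving orientation. The link realising our diagram lies in a ball in this solid torus, so it becomes a copy of $L$. Hence $X$ is the complement in $S^3$ of $L$ together with one circle for each point of $V$. ∎

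*Proof of Theorem 1.1.* Start with a diagram of $L$ having $c\ge1$ crossings. It has at most $n$ connected pieces. Two pieces bordering a common region can be joined by a second Reidemeister move. Repeating this gives a connected diagram with $k\le c+2(n-1)$ crossings.

Let $L\cup L'$ be the hyperbolic link from Corollary 3.1. Its complement is also the complement in $M$ of $L'$ and the cores of the surgery solid tori. Therefore
$$\operatorname{volt}(M)\le 2k\,v_{oct}\le(2c+4n-4)\,v_{oct}.$$
Finally, $(9c+15n-20)-(2c+4n-4)=7c+11n-16>0$. ∎

If $L$ is non-split, its diagrams are already connected, and the proof gives $\operatorname{volt}(M)\le2c\,v_{oct}$.

### 3.2 Seifert fibred spaces

For a Seifert fibred space of genus $g$ with $N$ exceptional fibres, [KRSTT, §3.1] obtains the bound $(10g+6N-9)v_{oct}+4v_{tet}$ from a separate construction. Proposition 2.2 can instead be applied to the base surface.

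**Corollary 3.2.** *Let $M$ be Seifert fibred over a closed orientable surface $\Sigma$ of genus $g$ with at most $N$ exceptional fibres, where $N\ge1$ and $2g+N\ge3$. Then $\operatorname{volt}(M)\le(4g+2N-4)\,v_{oct}$.*

*Proof.* Removing $N$ fibres, including all exceptional ones, leaves $(\Sigma\setminus V)\times S^1$ with $|V|=N$. It suffices to divide $\Sigma$ into $2g+N-2$ squares with $N$ vertices.

For $g\ge1$, diagonals cut the standard $4g$–gon into $2g-1$ squares, and there is one vertex. For $g=0$, the square with side pairing $aa^{-1}bb^{-1}$ has three vertices. In either case, joining opposite corners of a square by a path of two edges adds one vertex and one square. ∎

**Example 3.3.** A single square gives $\operatorname{volt}(T^3)\le 2v_{oct}$. This equals the bound obtained in [KRSTT] from the Borromean rings.

## 4. Minimisers in lens spaces

Slopes on $W$ and $P$ are written in meridian–longitude coordinates. As in [KRSTT], mirror images are chosen so that $W(-4)$ and $P(4)$ are not hyperbolic. Both manifolds have a symmetry exchanging their cusps [HM13, §4], so filling an unknotted component loses no generality. Homeomorphisms need not preserve orientation.

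### 4.1 Volume and Dehn filling

We use four published results.

1. All but finitely many fillings of a given cusp of a hyperbolic 3–manifold are hyperbolic. Hyperbolic filling strictly decreases volume [Th, Chapters 5–6].

2. Any infinite family of distinct hyperbolic 3–manifolds of bounded volume contains an infinite sequence obtained by filling one or more cusps of a single hyperbolic manifold $Y$, with volumes converging to $\operatorname{vol}Y$ (Jørgensen and Thurston; see [Th], [Gr81]).

3. The least volume of a two-cusped hyperbolic 3–manifold is $v_{oct}$, attained exactly by $W$ and $P$ [Ag10, Theorem 3.6]. By (1), a manifold with more cusps has larger volume.

4. There is a constant $C$ such that every hyperbolic filling $X(a/b)$, with $X\in\{W,P\}$ and $a,b$ coprime, satisfies
$$\left|\frac{\pi^2}{v_{oct}-\operatorname{vol}X(a/b)}-Q_X(a,b)\right|<C,$$
where
$$Q_W(a,b)=\tfrac12(a+2b)^2+2b^2,\qquad Q_P(a,b)=(a-3b)^2+(a-4b)^2.$$
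This is the Neumann–Zagier estimate [NZ85] in the form of [HM13, Proposition 2.2]. The forms $Q_X$ record the cusp shapes [HM13, §§4–5] in our coordinates.

### 4.2 Reduction to the Whitehead link and its sister

**Proposition 4.1.** *For $p$ sufficiently large, every volume minimiser in $L(p,q)$ has complement $X(a/b)$ with $X\in\{W,P\}$. Every such description satisfies $Q_X(a,b)<p^2$.*

*Proof.* We may assume $0<q\le p/2$. The manifold $W(-p/q)$ is a knot complement in $L(p,q)$. By (1), for large $p$ it belongs to the set $\mathcal E$ of cusped hyperbolic manifolds of volume less than $v_{oct}$. Lens spaces are not hyperbolic, so the complement of any minimiser also belongs to $\mathcal E$.

By (3), each member of $\mathcal E$ has one cusp. All but finitely many members are fillings of $W$ or $P$. Otherwise, applying (2) to the exceptions gives a manifold $Y\notin\{W,P\}$ with at least two cusps and volume at most $v_{oct}$, contradicting (3).

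By (1), each member of $\mathcal E$ has only finitely many lens space fillings. Hence:

> $(*)$ Any fixed finite subset of $\mathcal E$ contains no knot complement in $L(p,q)$ once $p$ is large.

This proves the first claim. For the second, $\operatorname{vol}X(a/b)\le\operatorname{vol}W(-p/q)$, so for large $p$ estimate (4) gives
$$Q_X(a,b)<Q_W(-p,q)+2C=\tfrac12p^2-2q(p-2q)+2C<p^2.\qquad∎$$

### 4.3 Listing the slopes

Proposition 4.1 already confines the slope to an explicit set with $O(p^2)$ elements. To obtain a list of bounded length, we use the tables of Martelli and Petronio [MP06].

Let $N$ now denote the complement of their three-component chain link, with their slope coordinates. Then $N(1)\cong W$ and $N(-4)\cong P$. We need the following special case of [MP06, Theorem 1.3]. For $\gamma\in\{1,-4\}$ and $s=u/v$ outside a finite set, $N(\gamma,s,t)$ is a lens space exactly in these cases:

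| $\gamma$ | $t$ | $s$ | $N(\gamma,s,t)$ |
|---|---|---|---|
| $1$ or $-4$ | $\infty$ | any | $L(\gamma u-v,\ u)$ |
| $1$ | $-2$ | $-2+\frac1m$ | $L(9m-3,\ 3m-2)$ |
| $1$ | $-1$ | $-3+\frac1m$ | $L(8m-2,\ 4m+1)$ |
| $1$ or $-4$ | $0$ | $-4-\gamma+\frac1m$ | $L(6m-1,\ 2m-1)$ |
| $-4$ | $-1$ | any | $L(3u+7v,\ u+2v)$ |
| $-4$ | $-2$ | $-2+\frac1m$ | $L(6m-7,\ 2m-3)$ |

The first and third relations of [MP06, Proposition 1.5] give a symmetry of $N(-4)$ that acts on the slopes of each cusp by $s\mapsto-1-\frac1{s+1}$. It carries the last two rows to the first and fourth.

The two coordinate systems are related by
$$W(x)=N(1,x+1),\qquad P(x)=N\Big(-4,\frac1{x-4}\Big).\tag{4.1}$$
To check this, note that meridional filling of the second link component gives a solid torus. By [MP06, Theorem 1.2], this meridian is $t=\infty$, after applying the symmetry if necessary. The first row then shows that the longitude of the first component is $s=1/\gamma$.

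For $W$, the first meridian also gives a solid torus, so it is $s=\infty$. For $P$, it gives a trefoil complement, so it is among the exceptional slopes $\infty,-3,-2,-1,-\frac12,0$ listed in the same theorem. Only $0$ has distance one from the longitude. Our choice of mirror images fixes the remaining signs, giving (4.1).

*Proof of Theorem 1.2.* By Proposition 4.1, the complement of a minimiser is some $N(\gamma,s)$ with $\gamma\in\{1,-4\}$. By $(*)$, we may assume that $s$ avoids the finite set excluded from the table. After applying the symmetry, the filling that gives $L(p,q)$ lies in one of the first four rows.

In the first row, (4.1) shows that $X(a/b)$ fills to $L(a,b)$. Taking $a>0$, the classification of lens spaces gives $a=p$ and $b\equiv\pm q^{\pm1}\pmod p$. If $|b|\ge p$, then $Q_W(p,b)\ge2p^2$ and $Q_P(p,b)\ge9p^2$, contrary to Proposition 4.1. This gives (a).

The second, third and fourth rows translate by (4.1) into (b).

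There are at most eight values of $r$ in (a), and each equation in (b) has at most one integer solution. The list therefore has at most twenty entries. ∎

**Example 4.2.** The proof of [KRSTT, Theorem 1.3] considers only slopes with numerator $\pm p$. For these,
$$Q_W(p,r)=\frac{p^2+(p+4r)^2}{4}\ge\frac{p^2}{4},\qquad Q_P(p,r)=\frac{p^2+(7p-25r)^2}{25}\ge\frac{p^2}{25}.$$
Take $(p,q)=(9m-3,\,3m-2)$. By the second row of the table, $W(-3+\frac1m)$ is a knot complement in $L(p,q)$. As $m\to\infty$,
$$\frac{Q_W(1-3m,\,m)}{p^2}\longrightarrow\frac5{162}<\frac1{25}.$$
By (4), for large $m$ this knot has smaller volume than every hyperbolic filling of $W$ or $P$ along a single slope with numerator $\pm p$. Thus the theorem of [KRSTT] holds as stated, but the candidate set in its proof must be enlarged.

## References

[Ad86] C. Adams, *Augmented alternating link complements are hyperbolic*, London Math. Soc. Lecture Note Ser. 112 (1986).

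[Ad13] C. Adams, *Triple crossing number of knots and links*, J. Knot Theory Ramifications 22 (2013).

[Ag10] I. Agol, *The minimal volume orientable hyperbolic 2-cusped 3-manifolds*, Proc. Amer. Math. Soc. 138 (2010).

[Ba02] M. Baker, *All links are sublinks of arithmetic links*, Pacific J. Math. 203 (2002).

[BBBMP] L. Bessières, G. Besson, M. Boileau, S. Maillot and J. Porti, *Geometrisation of 3-manifolds*, EMS Tracts in Mathematics 13 (2010).

[CR18] T. Cremaschi and J. A. Rodríguez-Migueles, *Hyperbolicity of link complements in Seifert-fibered spaces*, arXiv:1812.00567.

[CT08] F. Costantino and D. Thurston, *3-manifolds efficiently bound 4-manifolds*, J. Topol. 1 (2008).

[Gr81] M. Gromov, *Hyperbolic manifolds according to Thurston and Jørgensen*, Séminaire Bourbaki, Exp. 546 (1981).

[HM13] C. Hodgson and H. Masai, *On the number of hyperbolic 3-manifolds of a given volume*, Contemp. Math. 597 (2013); arXiv:1203.6551.

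[IK17] M. Ishikawa and Y. Koda, *Stable maps and branched shadows of 3-manifolds*, Math. Ann. 367 (2017).

[KRSTT] M. Kegel, A. Ray, J. Spreer, E. Thompson and S. Tillmann, *On a volume invariant of 3-manifolds*, arXiv:2402.04839.

[Ku21] S. Kumar, *Fundamental shadow links realized as links in $S^3$*, Algebr. Geom. Topol. 21 (2021); arXiv:2005.11447.

[MP06] B. Martelli and C. Petronio, *Dehn filling of the "magic" 3-manifold*, Comm. Anal. Geom. 14 (2006). Numbering follows arXiv:math/0204228.

[NZ85] W. Neumann and D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).

[Th] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes (1980).

[vdV09] R. van der Veen, *The volume conjecture for augmented knotted trivalent graphs*, Algebr. Geom. Topol. 9 (2009).
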